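\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\re}{{\mathbb{R}}}
\newcommand{\R}{{\mathbb{R}}^n}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\one}{{\bf 1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{LEM}{Lemma}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}

\title{Continuity of composition operators in fractional Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every real $s>0$ and every dimension $n$, a composition operator $T_f(g):=f\circ g$ which maps $W^s_p(\R)$, $1\le p<\infty$, or $H^s_p(\R)$, $1<p<\infty$, into itself is continuous. For noninteger $s>1$ we also determine all these operators: outside the degenerate range, the condition is that $f(0)=0$ and that $f'$ is a pointwise multiplier, in a local, global or homogeneous sense, of the space of order $s-1$ on the real line. The results extend to Lizorkin-Triebel spaces and, for $s>1+(1/p)$, to Besov algebras.
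\end{abstract}

\section{Introduction}

Our aim is to extend the automatic continuity theorem of Bourdaud and Moussai \cite{BM} from integer to arbitrary orders of smoothness.

\begin{thm}\label{main}
Let $s>0$, $1\le p<\infty$ and $n\ge1$. Let $E$ be the Sobolev-Slobodeckij space $W^s_p(\R)$ or, if $p>1$, the Bessel potential space $H^s_p(\R)$. If $f:\re\to\re$ is such that $T_f(g):=f\circ g$ maps $E$ into $E$, then $T_f$ is continuous on $E$. The same is true for the Lizorkin-Triebel space $E=F^s_{p,q}(\R)$, $1\le q<\infty$, provided that
\be\label{stand} s\neq1\quad\mbox{and}\quad (s,p)\neq(2,1)\,.\ee
\end{thm}

Automatic continuity was known
\begin{itemize}
\item for Sobolev spaces of integer order, see \cite{MM} for $s=1$ and \cite{BM} in general,
\item for Besov spaces with $0<s<1$, see \cite[5.5.2]{RS},
\item for $n=1$ and $s>1+(1/p)$, by \cite{BL} and the characterizations obtained in \cite{BMS1,Mo,BMS2},
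\item for $1+(1/p)\le s<n/p$ under (\ref{stand}), where only linear functions act, see \cite[5.3.1]{RS}.
\end{itemize}
The case $n>1$, $s>1$ noninteger is posed as an open problem at the end of \cite{BM}; see also the survey \cite{BS}. The acting functions themselves were unknown in two ranges.
\begin{itemize}
\item $n>1$, $s>1+(1/p)$, $s\ge n/p$. The available sufficient conditions ask more of $f$ than the necessary ones, see e.g. \cite{B06}.
\item $1<s\le 1+(1/p)$, even for $n=1$. Sufficient conditions are given in \cite{BMe,Os,BK}. For $f(t)=|t|$, continuity was obtained only recently, for $p=2$, by Hientzsch, Scandone and Wegner \cite{HSW}, who also treat complex valued $g$.
\end{itemize}
We characterize the acting functions in both ranges (Theorem \ref{char}) and deduce Theorem \ref{main}. A pointwise chain rule reduces the problem to integrals $\int V(g)\,|\partial_1g|^{sp}\dd x$, where $V$ measures the smoothness of $f$. Such an integral equals $\int Vw^p\dd y$, where $w(y)^p$ is the sum of $|\partial_1 g|^{sp-1}$ over the level set $\{g=y\}$. The main observation is that $w$ inherits the smoothness of $\partial_1g$. It replaces the integration by parts used in \cite{BM}. The exponent $sp-1$ already plays a central role in \cite{BMS1,BMS2}, through functions of bounded $(sp-1)$-variation.

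\section*{Plan - Notation}

Section \ref{spaces} collects the facts we need on function spaces and multipliers. Section \ref{comp} contains the characterization and the proof of Theorem \ref{main}. Besov spaces are treated in Section \ref{besov}.

Functions are real valued, $1\le p<\infty$, $1\le q\le\infty$, and (\ref{stand}) is always assumed. We put
\[\sigma:=s-1\,,\quad\theta:=s-\frac1p\,,\quad F:=F^s_{p,q}(\R)\,,\quad |a(t)|_{q,\delta}:=\Big(\int_0^\delta|a(t)|^q\frac{{\rm d}t}{t}\Big)^{1/q},\]
with the usual change for $q=\infty$. Recall that $H^s_p=F^s_{p,2}$, and that $W^s_p=F^s_{p,p}$ for noninteger $s$. We write $x=(x_1,\bar x)$ and $g':=\partial_1g$. One-dimensional operations act on $x_1$, and a {\em line} is parallel to the first axis; every estimate has an analogue for the other axes. We let $Q:=[-1,1]^n$, and fix a tensor product $\chi\in\D(\R)$, supported in $Q$ and equal to $1$ on $\frac12Q$. If $I$ is an interval with centre $y_I$, then $\omega_I(y):=\omega((y-y_I)/|I|)$. The subscripts $loc$ and $lu$ mean ``locally'' and ``locally uniformly''. A mapping is {\em bounded} if it is bounded on bounded sets.

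\section{Lizorkin-Triebel spaces and their multipliers}\label{spaces}

\subsection{Function spaces}

For a function $u$ on $\re$, $0<\alpha<1$, and an integer $M$, let
\[\Omega_u(x,t):=\frac1{2t}\int_{-t}^t|u(x+\xi)-u(x)|\dd\xi\,,\qquad D^\alpha_\delta u(x):=|t^{-\alpha}\Omega_u(x,t)|_{q,\delta}\,,\]
\[\beta^M_u(x,t):=\inf_{\deg P\le M}\ \sup_{|\xi|\le t}|u(x+\xi)-P(\xi)|\,.\]
The index $\delta$ is omitted when $\delta=\infty$. Elementary averaging gives
\be\label{haj} t^{-\alpha}\Omega_u(x,t)\le cD^\alpha_{2t}u(x)\,,\quad |u(x)-u(z)|\le2\Omega_u(x,|x-z|)+2\Omega_u(z,|x-z|)\,,\ee
\be\label{poinc} |u'(x)|\le{\textstyle\frac12}|u(x+1)-u(x-1)|+\Omega_{u'}(x,1)\,.\ee
We define the subadditive operators
\[S_\delta u:=\left\{\begin{array}{ll} D^s_\delta u&\mbox{if } s<1\,,\\ D^\sigma_\delta u'&\mbox{if }1<s\le1+(1/p)\,,\\ |t^{-s}\beta^M_u(\cdot,t)|_{q,\delta}&\mbox{if } s>1+(1/p)\,.\end{array}\right.\]
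In the second case $s<2$, by (\ref{stand}). In the third, $M\ge[s]$ is arbitrary, and we write $S^M_\delta$ when it matters. Let $S_{\delta,j}$ be $S_\delta$ acting on $x_j$.

\begin{prop}\label{norms} For $0<\delta\le1$, with $c$ independent of $\delta$,
\be\label{N} c^{-1}\big(\|u\|_p+\|Su\|_p\big)\le\|u\|_F\le c\,\Big(\delta^{-s}\|u\|_p+\sum_{j=1}^n\|S_{\delta,j}u\|_p\Big)\,,\ee
and $u\in F$ as soon as the right-hand side is finite.
\end{prop}

For $n=1$ and $\delta=1$, these are the characterizations by differences and by oscillations \cite[3.5.3, 3.5.1]{T92}, combined with (\ref{poinc}). The supremum in $\beta^M_u$ is allowed because $s>1\ge\max(1/p,1/q)$. Other values of $\delta$ follow by dilation, and other dimensions by the Fubini property \cite[thm.~4.4]{T01}. If $q<\infty$, the seminorms $\|S_\delta u\|_p$ are equicontinuous and tend to $0$ with $\delta$, hence they do so {\em uniformly on compact subsets of $F$}.

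We use three other standard facts.
\begin{enumerate}
\item[(F1)] If $s_0\ne s_1$, $0<\vartheta<1$, $p_1\le\infty$ and $1/r=\vartheta/p_0+(1-\vartheta)/p_1$, then $F^{s_0}_{p_0,\infty}\cap F^{s_1}_{p_1,\infty}\hookrightarrow F^{\vartheta s_0+(1-\vartheta)s_1}_{r,q}$ for all $q$ (Oru's lemma, see \cite[lem.~3.1]{BrM}).
\item[(F2)] If $u$ is supported in $Q$ and $0<\varrho\le1$, then $\|u(\cdot/\varrho)\|_F\approx\varrho^{(n/p)-s}\|u\|_F$, see \cite[\S5]{T01}.
\item[(F3)] If $s=n/p$ and $p>1$, there are functions in $\D(Q)$, equal to $1$ near $0$, with arbitrarily small norm in $F$. Indeed $K^{-1}\sum_{k=1}^K\chi(2^k\cdot)$ has norm $O(K^{(1/p)-1})$, by the atomic estimate.
\end{enumerate}
For $s>1$, the fractional Adams-Frazier space is $A:=F\cap\dot W^1_{sp}(\R)$. We have $F\cap L_\infty\hookrightarrow A$ by (F1), and $A=F$ for $s\ge n/p$ by the Sobolev imbedding. By (F1) again,
\be\label{GN} \|g'\|_{F^{\gamma-1}_{sp/\gamma,q}(\R)}\le c\,\|g\|_A\qquad(1<\gamma\le s)\,.\ee

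\subsection{Multipliers and potentials}

Let $s>1$. We denote by $\M$ the set of $\phi\in L_\infty(\re)$ such that
\[\|\phi v\|_{F^\sigma_{p,q}(\re)}\le c\,\|v\|_{F^\sigma_{p,q}(\re)}\quad\mbox{for all }v\in\D(\re)\,.\]
For $\sigma<1/p$, the set $\dot\M$ is defined in the same way, with the homogeneous norm $\|D^\sigma v\|_p$. If $\sigma>1/p$, then $\M=F^\sigma_{p,q}(\re)_{lu}$, see \cite{St} and \cite[4.9.1]{RS}. If $\sigma<1$, we have the pointwise Leibniz inequality
\be\label{leib} \big|\,D^\sigma_\delta(\phi v)-|v|\,D^\sigma_\delta\phi\,\big|\le\|\phi\|_\infty\,D^\sigma_\delta v\,.\ee
Thus, as in \cite{St,MS}, a bounded $\phi$ belongs to $\M$ iff $V:=(D^\sigma\phi)^p$ satisfies
\be\label{trace} \int V|v|^p\le c\,\big(\|D^\sigma v\|_p^p+\|v\|_p^p\big)\quad\mbox{for all }v\in\D(\re)\,,\ee
and to $\dot\M$ iff (\ref{trace}) holds without the term $\|v\|_p^p$.

For $h\ge0$ and $\ell\in\{1,\infty\}$, let
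\[m_I(h):=\Big(\frac1{|I|}\int_Ih^{1/2}\Big)^2,\qquad \I_\ell h:=\sum_{I\ {\rm dyadic},\ |I|\le\ell}|I|^\alpha m_I(h)\one_I\,.\]
The power $1/2$ serves to include $p=1$. Note that $\I_\ell(h_0+h_1)\le2\I_\ell h_0+2\I_\ell h_1$. A function $V\ge0$ is called {\em $(\alpha,r,\ell)$-admissible} if $\int V(\I_\ell h)^r\le c\|h\|_r^r$ for all $h\geq0$.

The next two lemmas adapt known techniques: chaining for the gradients of Haj\l asz \cite{Ha}, and the principal intervals which explain why capacities do not depend on $q$, cf. \cite[ch.~4]{AH}.

\begin{LEM}\label{chain} Let $w,h\ge0$ be measurable on a bounded interval $J$, with $h\in L_r(J)$, $r\geq1$, and
\be\label{wh} w(y)\le w(z)+|y-z|^\alpha(h(y)+h(z))\ee
for all $y,z$ outside a null set. Then, almost everywhere on $J$,
\[w\le9\,m_J(w)+c\sum_I|I|^\alpha m_I(h)\one_I\,,\]
where $I$ runs over $J$ and its successive halves. The first term can be dropped if $w=0$ on a set of measure $|J|/2$. If $\alpha r>1$, the sum is at most $c|J|^{\alpha-(1/r)}\|h\|_{L_r(J)}$.
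\end{LEM}

\begin{pf} The inequality $h>9m_I(h)$ holds on at most a third of $I$. So we can pick $z_I\in I$, outside the null set, with $h(z_I)\le9m_I(h)$. We can also require $w(z_J)\le9m_J(w)$, or $w(z_J)=0$ in the special case. Let $J=I_0\supset I_1\supset\cdots$ be the intervals containing $y$. Apply (\ref{wh}) along $y,z_{I_k},\ldots,z_{I_0}$, and let $k\to\infty$. The last claim follows from $m_I(h)\le|I|^{-1/r}\|h\|_{L_r(J)}$.
\end{pf}

\begin{LEM}\label{major} Let $0<\sigma<1$. Let $\omega\ge\one_{[-1,1]}$ be smooth, with $D^\sigma\omega(y)\le c(1+|y|)^{-b}$ for some $b>1$. For $0\le h\in L_p(\re)$ and a finite family $\mathcal F$ of dyadic intervals, there are $c_I\ge0$ such that $v:=\sum_{\mathcal F}c_I|I|^\sigma\omega_I$ satisfies
\[\sum_{\mathcal F}|I|^\sigma m_I(h)\one_I\le c\,v\,,\qquad\Big\|\sum_{\mathcal F}c_I\one_I\Big\|_p+\|D^\sigma v\|_p\le c\,\|h\|_p\,.\]
If $\omega\in\D(\re)$ and $|I|\le1$ for all $I\in\mathcal F$, then also $\|v\|_p\le c\|h\|_p$.
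\end{LEM}

\begin{pf} Select the maximal intervals of $\mathcal F$. Then select recursively, inside each selected $P$, the maximal $I\in\mathcal F$ with $m_I(h)>2m_P(h)$. Put $c_I:=m_I(h)$ if $I$ is selected, and $c_I:=0$ otherwise. If $P$ is the smallest selected interval containing $I$, then $m_I(h)\le2c_P$. Summing a geometric series gives the first inequality.

Let $*$ denote the Hardy-Littlewood maximal function. The numbers $c_I$ at least double along the selected intervals containing a given point. Hence $\sum c_I\one_I\le2((h^{1/2})^*)^2$, whose $L_p$ norm is at most $c\|h\|_p$ since $2p>1$. Finally, let $\psi(y):=(1+|y|)^{-b}$. Then $D^\sigma v$, and $v$ itself under the last assumption, is at most $c\sum c_I\psi_I$. As $\int\varphi\psi_I\le c\int_I\varphi^*$ for $\varphi\ge0$, duality gives $\|\sum c_I\psi_I\|_p\le c\|\sum c_I\one_I\|_p$.
\end{pf}

\begin{prop}\label{adm} 1- Let $0<\sigma<1$. The function $(D^\sigma\phi)^p$ is $(\sigma,p,1)$-admissible if $\phi\in\M$, and $(\sigma,p,\infty)$-admissible if $\phi\in\dot\M$.

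2- If $\alpha r>1$, every nonnegative $V\in L_1(\re)_{lu}$ is $(\alpha,r,1)$-admissible.
\end{prop}

\begin{pf} For the first part, use (\ref{trace}), Lemma \ref{major} with $\omega\in\D(\re)$ and $b=1+\sigma$, and monotone convergence. For the second, $\I_1h\le c\|h\|_{L_r(J)}$ on each dyadic interval $J$ of length $1$.
\end{pf}

\section{Composition theorems}\label{comp}

A condition on $f'$ always includes the local Lipschitz continuity of $f$.

\begin{thm}\label{char} Let $s>1$. Then $T_f$ maps $E$ into itself iff $f(0)=0$ and
\begin{enumerate}
\item $f'\in\M_{loc}$, in case $E=F\cap L_\infty$; this covers $E=F$ when $s>n/p$, or $s=n$ and $p=1$;
\item $f'\in\M$, in case $E=F$, $s=n/p$ and $p>1$;
\item $f'\in\dot\M$, in case $E=F$ and $s<\min(n/p,1+(1/p))$;
\item $f$ is linear, in case $E=F$ and $1+(1/p)\le s<n/p$.
\end{enumerate}
In each case $T_f$ is then bounded, and it is continuous if $q<\infty$.
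\end{thm}

For $s>1+(1/p)$, the first condition simply reads $f\in F^s_{p,q}(\re)_{loc}$, as in dimension one \cite{BMS1}. The fourth case is known, and comes with the proof. Sufficiency will follow from the next statement, whose first part is the fractional counterpart of the result of \cite{BM} on Adams-Frazier spaces.

\begin{thm}\label{contA} Let $s>1$ and $f(0)=0$. If $f'\in\M$, then $T_f$ is a bounded mapping of $A$ into itself. If $s<1+(1/p)$ and $f'\in\dot\M$, then $T_f$ is a bounded mapping of $F$ into itself. Both mappings are continuous if $q<\infty$.
\end{thm}

\subsection{Main tools}

In this subsection $g$ is locally absolutely continuous on almost every line. Given $0<\alpha<1$, we put $\gamma:=1+\alpha$ and
\[G_\delta(x):=\sup_{0<t\le\delta}t^{-\alpha}\Omega_{g'}(x,t)\le c\,D^\alpha_{2\delta}g'(x)\,,\qquad G:=G_\infty\,.\]
On a line, at points of differentiability, and for $|\xi|\le\delta$, we have
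\be\label{tay} |g(x+\xi)-g(x)-g'(x)\xi|\le2|\xi|^\gamma G_\delta(x)\,,\ee
\be\label{hajg} |g'(x+\xi)-g'(x)|\le2|\xi|^\alpha\big(G_\delta(x)+G_\delta(x+\xi)\big)\,.\ee

\subsubsection{Two chain rules}

\begin{prop}\label{cr1} Let $1<s<2$ and let $f$ be $L$-Lipschitz. Then, almost everywhere,
\[\big|\,D^\sigma_\delta(f\circ g)'-|g'|^s\,(D^\sigma_{\delta|g'|}f')(g)\,\big|\le7L\,D^\sigma_\delta g'\,,\]
the second term being $0$ where $g'=0$.
\end{prop}

\begin{pf} We work on a line. Let $\phi$ be a Borel version of $f'$ with $|\phi|\le L$, so that $(f\circ g)'=\phi(g)g'$ a.e. Fix a point $x$ where this holds. By reflection we can assume $\lambda:=g'(x)\ge0$. Put $y:=g(x)$ and $\psi:=|\phi-\phi(y)|\le2L$. We have
\[\phi(g)g'-\phi(y)\lambda=(\phi(g)-\phi(y))\,g'+\phi(y)(g'-\lambda)\,,\qquad|g'|-g'\le2|g'-\lambda|\,.\]
Hence $|\phi(g)g'-\phi(y)\lambda|$ differs from $\psi(g)g'$ by at most $5L|g'-\lambda|$. Next,
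\[\int_{x-t}^{x+t}\psi(g)g'=\int_{g(x-t)}^{g(x+t)}\psi\quad\mbox{differs from}\quad\int_{y-\lambda t}^{y+\lambda t}\psi=2\lambda t\,\Omega_\phi(y,\lambda t)\]
by at most $2L\int_{x-t}^{x+t}|g'-\lambda|$. Therefore
\[|\,\Omega_{(f\circ g)'}(x,t)-\lambda\,\Omega_\phi(y,\lambda t)\,|\le7L\,\Omega_{g'}(x,t)\,.\]
It remains to multiply by $t^{-\sigma}$ and take the norm $|\cdot|_{q,\delta}$.
\end{pf}

\begin{prop}\label{cr2} Let $\theta>1$, $M\geq1$ and $\mu(\rho):=\min(\rho,\rho^\theta)$. Let $f$ be $L$-Lipschitz, with $\beta^M_f(y,\rho)\le L\mu(\rho)$ for all $y,\rho$. Then, for almost every $x$ and all $t>0$,
\[\beta^{M^2}_{f\circ g}(x,t)\le L\beta^M_g(x,t)+\beta^M_f\big(g(x),4t|g'(x)|\big)+cL\,\mu\big(t^\gamma G(x)\big)\,.\]
\end{prop}

\begin{pf} Let $y:=g(x)$ and $\rho:=\sup_{|\xi|\le t}|g(x+\xi)-y|$. Let $P$ realize $\beta^M_g(x,t)$. This number is at most $\rho$, so $P$ maps $[-t,t]$ into $[y-2\rho,y+2\rho]$. Let $\Pi$ be the best approximation to $f$ of degree at most $M$ on that interval. Then $\deg\Pi\circ P\le M^2$ and, for $|\xi|\le t$,
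\[|f(g(x+\xi))-\Pi(P(\xi))|\le L\beta^M_g(x,t)+\beta^M_f(y,2\rho)\,.\]
By (\ref{tay}), $2\rho\le\max(4t|g'(x)|,8t^\gamma G(x))$, and $\beta^M_f(y,\cdot)$ is nondecreasing.
\end{pf}

\subsubsection{Sums over level sets}

For $\varphi\ge0$ on $\R$, put
\[g_*\varphi(y):=\int_{\re^{n-1}}\ \sum_{x_1:\,g(x_1,\bar x)=y}\frac{\varphi(x)}{|g'(x)|}\dd\bar x\,,\]
without the integral if $n=1$. On a line, the image under $g$ of the set where $g'$ vanishes or fails to exist is a null set $Z$. So $g_*\varphi$ is defined a.e., and the area formula gives
\be\label{area} \int_\re\psi\,g_*\varphi\dd y=\int_{\{g'\ne0\}}\psi(g)\,\varphi\dd x\qquad(\psi\ge0)\,.\ee

\begin{prop}\label{level} Let $1\le r<\infty$, $\kappa:=\gamma-(1/r)$, $N\ge0$ and $0<\delta\le\infty$. Put
\[\Theta(\lambda):=(\lambda^\kappa-N^\kappa)_+\,,\qquad\Gamma:=G_\delta+\delta^{-\alpha}(|g'|-N)_+\,,\]
and define $w,h\ge0$ by $w^r:=g_*\big(|g'|\,\Theta(|g'|)^r\big)$ and $h^r:=g_*(\Gamma^r)$. Then, for $y,z$ outside a null set,
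\[w(y)\le w(z)+c\,|y-z|^\alpha(h(y)+h(z))\,,\qquad c=c(\alpha,r)\,.\]
\end{prop}

\begin{pf} By Minkowski's inequality in $\bar x$, we can assume $n=1$. Let $y,z\notin Z$ and $\rho:=|y-z|>0$. For $x\in g^{-1}(y)$, put $\lambda:=|g'(x)|$ and $t:=2\rho/\lambda$. We use
\[\lambda^\kappa-\nu^\kappa\le c\lambda^{\kappa-1}(\lambda-\nu)\quad(0\le\nu\le\lambda)\,,\qquad\lambda^{\kappa-1}t^\alpha=2^\alpha\rho^\alpha\lambda^{-1/r}\,.\]
Call $x$ {\em good} if $8t^\alpha\Gamma(x)<(\lambda-N)_+$. If $x$ is not good, then
\be\label{bad} \Theta(\lambda)\le c\lambda^{\kappa-1}(\lambda-N)_+\le c\rho^\alpha\lambda^{-1/r}\Gamma(x)\,.\ee
If $x$ is good, then $2t\le\delta$, and (\ref{tay}) gives
\[|g(x+\xi)-y-g'(x)\xi|\le\lambda|\xi|/2\qquad(|\xi|\le2t)\,.\]
Thus $x$ is the only point of $g^{-1}(y)$ in $[x-2t,x+2t]$, and there is $\tilde x\in[x-t,x+t]$ with $g(\tilde x)=z$. The map $x\mapsto\tilde x$ is injective. Indeed, two good points with the same image would be within twice the larger of their $t$'s of each other.

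Put $\tilde\lambda:=|g'(\tilde x)|$. We claim that
\be\label{good} \Theta(\lambda)\le\Theta(\tilde\lambda)+c\rho^\alpha\big(\lambda^{-1/r}\Gamma(x)+\tilde\lambda^{-1/r}\Gamma(\tilde x)\big)\,.\ee
This is clear if $\tilde\lambda\ge\lambda$. Otherwise (\ref{hajg}) gives
\[\Theta(\lambda)-\Theta(\tilde\lambda)\le c\lambda^{\kappa-1}(\lambda-\tilde\lambda)\le c\lambda^{\kappa-1}t^\alpha(\Gamma(x)+\Gamma(\tilde x))\,,\]
and $\lambda^{-1/r}\le\tilde\lambda^{-1/r}$. We conclude by taking the $\ell^r$ norm over $x\in g^{-1}(y)$ in (\ref{bad}) and (\ref{good}).
\end{pf}

\subsubsection{The weighted estimate}

\begin{prop}\label{weight} Let $\gamma\le s$ and $r:=sp/\gamma$. Let either $E=A$ and $\ell=1$, or $E=F$, $\gamma=s$ and $\ell=\infty$. Let $V$ be $(\alpha,r,\ell)$-admissible.

1- The integral $\int V(g)|g'|^{sp}\dd x$ is bounded on bounded subsets of $E$.

2- Let $q<\infty$, and let $0\le V_\eta\le V$ decrease to $0$ a.e. as $\eta\downarrow0$. Then
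\[\lim_{\tau\to0}\int V_{\tau|g'|}(g)\,|g'|^{sp}\dd x=0\,,\]
uniformly on compact subsets of $E$.
\end{prop}

\begin{pf} Put $\iota:=1$ if $\ell=1$, and $\iota:=0$ if $\ell=\infty$. By (\ref{GN}), $g\mapsto g'$ is bounded from $E$ to $F^\alpha_{r,q}(\R)$. Hence $\|G\|_r\le c\|g\|_E$.

{\em Step 1.} With the notation of Proposition \ref{level},
\be\label{pot} w\le c\,\I_\ell(h+\iota w)\quad\mbox{a.e.}\ee
For $\ell=1$, apply Lemma \ref{chain} on the dyadic intervals of length $1$. For $\ell=\infty$, first keep only the lines on which $|g|\le R$. The corresponding $w$ vanishes outside $[-R,R]$, so Lemma \ref{chain} applies without its first term on $[0,2^k[$ and $[-2^k,0[$, for large $k$. Then let $R\to\infty$; this is legitimate because $g$ is bounded on almost every line.

The function $\lambda\Theta(\lambda)^r$ is at most $\lambda^{sp}$, vanishes for $\lambda\le N$, and is at least $c\lambda^{sp}$ for $\lambda>2N$. By (\ref{area}), (\ref{pot}) and admissibility,
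\be\label{large} \int_{|g'|>2N}V(g)|g'|^{sp}\le c\int Vw^r\le c\,\|\Gamma\|_r^r+c\,\iota\int_{|g'|>N}|g'|^{sp}\,.\ee
The choice $N=0$, $\delta=\infty$ proves the first part.

{\em Step 2.} Let $q<\infty$ and $\eps>0$, and let $g$ run over a compact set. All the choices below are uniform in $g$. Fix $\delta<\infty$ such that $\|G_\delta\|_r\le\eps$. The functions
\[\varphi:=\delta^{-\alpha r}|g'|^r+\iota|g'|^{sp}\]
form a compact subset of $L_1(\R)$. So, for some $N=N_0$, the right-hand side of (\ref{large}) is at most $c\eps^r$. From now on let $w$ and $h$ correspond to $N=0$ and to this $\delta$. Then
\be\label{split} \int V_{\tau|g'|}(g)|g'|^{sp}\le c\eps^r+\int V_{2N_0\tau}\,w^r\,.\ee

{\em Step 3.} Let $\Sigma$ be the set where $|x|$, $|g|$, $|g'|$, $1/|g'|$ and $G$ are all at most $R$. The functions $\varphi$ are equi-integrable and uniformly small at infinity in $L_1$. The sets where $|g|$, $|g'|$ or $G$ exceeds $R$ have small measure, and $\varphi$ is small where $|g'|<1/R$. Hence we can fix $R$ such that $\int_{\R\setminus\Sigma}\varphi\le\eps^r$.

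By (\ref{tay}), two points of $\Sigma$ on the same line, with the same value of $g$, are at distance at least $(2R^2)^{-1/\alpha}$. Thus $g_*(\varphi\one_\Sigma)\le C\one_{[-R,R]}$, with $C$ independent of $g$. Since $(h+\iota w)^r\le c\,g_*(G_\delta^r+\varphi)$, we obtain
\[h+\iota w\le h_0+h_1\,,\qquad\|h_1\|_r\le c\eps\,,\]
where $h_0\in L_r(\re)$ {\em does not depend on $g$}. By (\ref{pot}),
\[\int V_\eta\,w^r\le c\eps^r+c\int V_\eta\,(\I_\ell h_0)^r\,.\]
The last integral tends to $0$ with $\eta$, by dominated convergence. In view of (\ref{split}), the second part follows.
\end{pf}

\subsection{Proof of Theorem \ref{contA}}

Let $E$ be $A$ or $F$, according to the case, and let $L:=\|f'\|_\infty$. We show that $\|S(f\circ g)\|_p$ is bounded on bounded subsets of $E$ and that, for $q<\infty$,
\be\label{tail} \lim_{\tau\to0}\|S_\tau(f\circ g)\|_p=0\quad\mbox{uniformly on compact subsets of }E\,.\ee

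{\em Case 1: $s\le1+(1/p)$.} Put $V_\eta:=(D^\sigma_\eta f')^p$. Proposition \ref{cr1} gives
\[S_\tau(f\circ g)\le7L\,S_\tau g+\big(V_{\tau|g'|}(g)\,|g'|^{sp}\big)^{1/p}\,.\]
Both claims follow from Propositions \ref{adm} and \ref{weight}, with $\gamma=s$ and $V=V_\infty$.

{\em Case 2: $s>1+(1/p)$.} Here $\theta>1$ and $s>2/p$, so we can choose $\gamma$ with
\be\label{gam} s/\theta<\gamma<\min(s,2)\,.\ee
For $r:=sp/\gamma$, the first inequality means $\alpha r>1$. Let $M:=[s]$. The functions $f_b(y):=f(b+y)-f(b)$ are bounded, locally in $y$ and uniformly in $b$, in $F^s_{p,q}(\re)\hookrightarrow B^\theta_{\infty,\infty}(\re)$. Hence $\beta^M_f(y,\rho)\le c\mu(\rho)$. Moreover $S^Mf\le S^M_1f+cL$, so $V:=(S^Mf)^p$ belongs to $L_1(\re)_{lu}$. It is $(\alpha,r,1)$-admissible by Proposition \ref{adm}.

Put $V_\eta:=(S^M_\eta f)^p$. Since $\gamma<s<\gamma\theta$, Proposition \ref{cr2} gives
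\[S^{M^2}_\tau(f\circ g)\le c\,S^M_\tau g+c\big(V_{4\tau|g'|}(g)|g'|^{sp}\big)^{1/p}+c\,G^{s/\gamma}\min(1,\tau G^{1/\gamma})^{\gamma\theta-s}\,.\]
Proposition \ref{weight} handles the second term. The third is at most $cG^{r/p}$, and $g\mapsto G$ is Lipschitz from $A$ to $L_r(\R)$. So this term is bounded in $L_p$, and tends to $0$ with $\tau$, uniformly on compact sets. Both claims follow.

{\em End of the proof.} By (\ref{N}), $T_f$ is bounded from $E$ to $F$. Let $q<\infty$ and $g_k\to g$ in $E$. Then
\be\label{concl} \|f\circ g_k-f\circ g\|_F\le cL\tau^{-s}\|g_k-g\|_p+c\sum_j\big(\|S_{\tau,j}(f\circ g_k)\|_p+\|S_{\tau,j}(f\circ g)\|_p\big)\,.\ee
Let $k\to\infty$, then $\tau\to0$. By (\ref{tail}), $f\circ g_k\to f\circ g$ in $F$. In particular $\nabla(f\circ g_k)$ converges in measure. It is dominated by $L|\nabla g_k|$, so it converges in $L_{sp}$ if $E=A$.\hfill$\square$

\subsection{Necessary conditions}

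Put $f_{b,R}(y):=(f(b+Ry)-f(b))/R$. A family of functions vanishing at $0$ is called {\em controlled} if there are $\eps,C>0$ such that each member $f$ satisfies
\[{\rm supp}\,g\subset Q\,,\quad\|g\|_F+\|g\|_\infty\le\eps\quad\Longrightarrow\quad\|f\circ g\|_F\le C\,.\]
The next two lemmas hold also for $s<1$. They are classical, see \cite{B93,B22}, and the second rests on Igari's comb. We include the proofs because we need uniform constants.

\begin{LEM}\label{contr} 1- If $T_f(F\cap L_\infty)\subset F$, each single function $f_{b,1}$ is controlled.

2- If $T_f(F)\subset F$, $s=n/p$ and $p>1$, the family $(f_{b,1})_{b\in\re}$ is controlled.

3- If $T_f(F)\subset F$ and $s<n/p$, the family $(f_{0,R})_{R\ge1}$ is controlled.
\end{LEM}

\begin{pf} Clearly $f(0)=0$. If the first part fails, it fails with any cube in place of $Q$. Take cubes $Q_k\subset Q$ and cut-off functions $\chi_k$, equal to $1$ on $Q_k$, with disjoint supports in $Q$. Let $C_k$ be the norm of $u\mapsto\chi_ku$ on $F$. There are $g_k$ supported in $Q_k$, of norm at most $2^{-k}$ in $F\cap L_\infty$, with $\|f_{b,1}\circ g_k\|_F>kC_k$. Let $g:=b\chi(\cdot/2)+\sum g_k$. Then $\chi_k\,(f\circ g-f(b)\chi(\cdot/2))=f_{b,1}\circ g_k$ for all $k$, which contradicts $f\circ g\in F$.

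If $T_f(F)\subset F$, the same argument gives $\eps,C$ such that $\|f\circ g\|_F\le C$ whenever ${\rm supp}\,g\subset Q$ and $\|g\|_F\le\eps$. For the second part, (F3) provides $\zeta\in\D(Q)$, equal to $1$ on some cube $\varrho Q$, with $\|b\zeta\|_F\le\eps/2$. We apply (F2) to
\[(f_{b,1}\circ g)(\cdot/\varrho)=f\circ(b\zeta+g(\cdot/\varrho))-f\circ(b\zeta)\,.\]
For the third, define $\varrho$ by $R\varrho^{(n/p)-s}=1$, and apply (F2) to $R\,(f_{0,R}\circ g)(\cdot/\varrho)=f\circ(Rg(\cdot/\varrho))$.
\end{pf}

\begin{LEM}\label{lip} The members of a controlled family are uniformly Lipschitz on some interval $[-\eta,\eta]$.
\end{LEM}

\begin{pf} Let $\psi$ be smooth and $1$-periodic, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\frac34]$. For $a\ne b$ in $[-\eta,\eta]$, let $g(x):=(a+(b-a)\psi(mx_1))\chi(x)$. For $m\geq1$, its norm in $F\cap L_\infty$ is at most $c|a|+c|b-a|m^s$. Define $m$ by $c|b-a|m^s=\eps/2$. If $\eta$ is small, then $m$ is large and the norm is at most $\eps$. The difference of $f\circ g$ of order $[s]+1$, with step $1/(2m)$ in $x_1$, has modulus $2^{[s]}|f(b)-f(a)|$ on a set whose measure is bounded below. Since $F\hookrightarrow B^s_{p,\infty}$, we get $|f(b)-f(a)|\le cCm^{-s}\le C'|b-a|$.
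\end{pf}

Hence $f$ is locally Lipschitz in the first case of Lemma \ref{contr}, and Lipschitz in the other two. The following statement is a converse to Proposition \ref{weight}.

\begin{prop}\label{conv} Let $1<s\le1+(1/p)$. For a controlled family of $L$-Lipschitz functions, there are $\eta,C'>0$ such that, for each member $f$, the function $V:=(D^\sigma f')^p$ satisfies
\be\label{loctr} \int V|v_0|^p\le C'\,\|D^\sigma v_0\|_p^p\quad\mbox{for all }v_0\in\D(]-\eta,\eta[)\,.\ee
\end{prop}

\begin{pf} The inequality is invariant under $(f,v_0)\mapsto(f_{0,R},v_0(R\,\cdot))$. Replacing $f$ by $f_{0,\eta}$, we can therefore assume that $\eps$ is as large as we wish, and prove it for $\eta=1$. The constants $c,c_1$ below depend only on $s,p,q,n$.

{\em Step 1: a majorant.} Assume that $h:=D^\sigma v_0$ has norm $1$ in $L_p$. By (\ref{haj}) and Lemma \ref{chain}, used on $[-2,0[$ and $[0,2[$, we have $|v_0|\le c\sum|I|^\sigma m_I(h)\one_I$, the sum being over the dyadic $I\subset[-2,2]$. Fix $1-\sigma<a<1$ and let $\omega(y):=2^{\theta+1}(1+y^2)^{-a/2}$. This function satisfies the Muckenhoupt condition
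\be\label{A1} \frac1{|J|}\int_J\omega\le c\,\inf_J\omega\quad\mbox{for every interval }J\,.\ee
So $\Omega_\omega(y,t)\le c\,\omega(y)\min(1,t/(1+|y|))$, whence $D^\sigma\omega(y)\le c(1+|y|)^{-a-\sigma}$. By Lemma \ref{major} and monotone convergence, it suffices to bound $\int_{-1}^1Vv^p$ for finite sums
\[v:=\omega+\sum c_I|I|^\sigma\omega_I\,,\qquad\Big\|\sum c_I\one_I\Big\|_p+\|D^\sigma v\|_p\le c\,.\]
Such a $v$ is smooth, positive and bounded, and it inherits (\ref{A1}). Moreover $v\ge2^\theta$ on $[-1,1]$ and, since $\sigma+a>1$,
\be\label{L1} \int_{-1}^1v\le c+c\sum c_I|I|^{\sigma+a}\le c\,.\ee

{\em Step 2: the test function.} Let $u:\re\to\re$ solve
\[u'=v(u)^{1/\theta}\,,\qquad u(0)=0\,.\]
It is increasing, and $u([-\frac12,\frac12])\supset[-1,1]$. Fix $x\in\re$, and put $y:=u(x)$ and $\lambda:=u'(x)=v(y)^{1/\theta}$. If $J$ is the interval between $y$ and $u(x+\xi)$, then $|\xi|=\int_Jv^{-1/\theta}$. By Jensen's inequality and (\ref{A1}),
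\be\label{speed} |u(x+\xi)-u(x)|\le c_1\lambda|\xi|\,.\ee
We claim that, for all $t>0$,
\be\label{osc} \Omega_{u'}(x,t)\le c\,\lambda\,\Omega_v(y,c_1\lambda t)/v(y)\,.\ee
If $\Omega_v(y,c_1\lambda t)>v(y)/2$, this is clear, since (\ref{speed}) gives $\Omega_{u'}(x,t)\le(1+c_1)\lambda$. Otherwise the mean of $v$ on $\{|z-y|\le c_1\lambda t\}$ is at least $v(y)/2$, so $v\ge v(y)/c$ there by (\ref{A1}). Then
\[\Omega_{u'}(x,t)=\frac1{2t}\int_{u(x-t)}^{u(x+t)}\Big|1-\Big(\frac{v(y)}{v(z)}\Big)^{1/\theta}\Big|\dd z\le\frac{c}{t\,v(y)}\int_{|z-y|\le c_1\lambda t}|v(z)-v(y)|\dd z\,,\]
which proves (\ref{osc}). As $s-\theta=1/p$, we deduce $D^\sigma u'\le c\,(u')^{1/p}(D^\sigma v)(u)$. By a change of variable, $\|D^\sigma u'\|_p\le c\|D^\sigma v\|_p\le c$.

By (\ref{L1}), there is $x_0\in[-\frac12,\frac12]$ with $|u(x_0)|\le1$ and $u'(x_0)\le c$. So $|u|\le c$ on $[-3,3]$ by (\ref{speed}), and $\|u'\|_{L_p(-2,2)}\le c$ by (\ref{poinc}). By (\ref{leib}) with $\delta=1$, and by (\ref{N}), the function $g(x):=u(x_1)\chi(x)$ has norm at most $c$ in $F\cap L_\infty$.

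{\em Step 3.} We can assume that $\eps$ exceeds this last constant, so that $\|f\circ g\|_F\le C$. Since $sp-1=\theta p$, Proposition \ref{cr1} yields
\[\int_{-1}^1Vv^p\le\int_{-1/2}^{1/2}V(u)(u')^{sp}\le\int_{\R}V(g)|g'|^{sp}\le\big(\|S(f\circ g)\|_p+7L\|Sg\|_p\big)^p\,,\]
and the right-hand side is at most $c(C+L)^p$.
\end{pf}

\subsection{Proofs of Theorems \ref{char} and \ref{main}}

{\em Proof of Theorem \ref{char}.} In cases 2 and 3, sufficiency, boundedness and continuity are given by Theorem \ref{contA}. In case 1, on a ball of $F\cap L_\infty$ we can replace $f$ by $y\mapsto\int_0^y\psi f'$, where $\psi\in\D(\re)$ equals $1$ on a large interval. Theorem \ref{contA} then applies, because $F\cap L_\infty\hookrightarrow A$, and the Lipschitz condition takes care of $L_\infty$. Case 4 is trivial.

Conversely, assume that $f$ acts, and consider the families of Lemma \ref{contr}.

Let first $s>1+(1/p)$. Testing on a small multiple of $x_1\chi(x)$ shows that the members of a controlled family are bounded in $F^s_{p,q}$ on a fixed neighbourhood of $0$. This settles cases 1 and 2. In case 4 it gives, for some $\eta>0$ and all $R\geq1$,
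\[R^{\sigma p-1}\int_{-\eta R}^{\eta R}(S_{\eta R}f)^p=\int_{-\eta}^\eta(S_\eta f_{0,R})^p\le C'\,.\]
Since $\sigma p>1$, we get $Sf=0$. So $f$ is a Lipschitz polynomial, hence linear.

Now let $s\le1+(1/p)$. In case 1, modify $f$ outside $[b-1,b+1]$ to make it Lipschitz; the function $f_{b,1}$ remains controlled. By (\ref{loctr}) and (\ref{leib}), $f'$ multiplies boundedly the functions supported near $b$. A partition of unity gives $f'\in\M_{loc}$.

In case 2, the translates of (\ref{loctr}) hold uniformly. We sum them with a periodic partition of unity $(\psi_k)$. The localization property $\sum_k\|\psi_kv\|_{F^\sigma_{p,q}}^p\le c\|v\|_{F^\sigma_{p,q}}^p$, see \cite[2.4.7]{T92}, gives (\ref{trace}).

In cases 3 and 4, dilation invariance gives (\ref{loctr}) for all $v_0\in\D(\re)$. If $\sigma<1/p$, this means $f'\in\dot\M$. If $\sigma=1/p$, then $p>1$ and $\|D^\sigma v_0\|_p$ is dilation invariant. By (F3) it can be made arbitrarily small with $v_0=1$ on any given bounded interval. So $V=0$, and $f$ is linear.\hfill$\square$\medskip

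\noindent{\em Proof of Theorem \ref{main}.} Sobolev spaces of integer order are covered by \cite{MM,BM}. The other spaces are of the form $F$, with $q<\infty$ and (\ref{stand}). For $s>1$, use Theorem \ref{char}. For $s<1$, Lemmas \ref{contr} and \ref{lip} show that $f$ is Lipschitz, or locally Lipschitz if $F\hookrightarrow L_\infty$. So $S_\tau(f\circ g)\le LS_\tau g$ on each bounded subset of $F$, and (\ref{concl}) gives the continuity.\hfill$\square$

\section{The case of Besov spaces}\label{besov}

\begin{thm}\label{bes} Let $s>1+(1/p)$ and $E:=B^s_{p,q}\cap L_\infty(\R)$. If $s=n/p$, assume $q\le p$. Put $q^*:=q$ if $s>n/p$, and $q^*:=\min(p,q)$ otherwise. Then $T_f$ maps $E$ into itself iff $f(0)=0$ and $f\in B^s_{p,q^*}(\re)_{loc}$. In that case $T_f$ is bounded, and it is continuous if $q<\infty$.
\end{thm}

Thus the one-dimensional characterization of \cite{Mo,BMS2} holds for all $n$ when $B^s_{p,q}(\R)\subset L_\infty$, but fails on $E$ when $s<n/p$ and $q>p$. Necessary conditions in Besov spaces are also studied in \cite{BMS3}, and we claim no priority for that half of the theorem.

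We write $g=\sum_{k\ge0}g_k$ for the Littlewood-Paley decomposition. Inequality (\ref{N}) holds for $B^s_{p,q}$, with $\|S_\delta u\|_p$ replaced by $\big|t^{-s}\|\beta^M_u(\cdot,t)\|_p\big|_{q,\delta}$. Indeed, $\beta^M_u$ dominates the differences of order $M+1$ along the axis, which define the norm \cite[2.5.13]{T83}. Conversely, Taylor's formula and Bernstein's inequality give $\|\beta^M_{g_k}(\cdot,t)\|_p\le c\min((2^kt)^{M+1},(2^kt)^{1/p})\|g_k\|_p$.\medskip

\noindent{\em Proof of sufficiency.} Let $g$ stay in a ball of $E$; the constants $C$ depend on this ball and on $f$. We can assume that $f$ has compact support. With $M:=[s]$, the sequence $a_i:=2^{is}\|\beta^M_f(\cdot,2^{-i})\|_p$ belongs to $\ell^{q^*}(\Z)$, and $\beta^M_f\le C\mu$. Take $\gamma$ as in (\ref{gam}), then $r$ with $p<r<sp/\gamma$ and $\alpha r>1$. Put $\eps:=\min(sp-\gamma r,\gamma\theta p-sp)>0$ and
\[e_l^p:=\sum_{k\ge0}2^{-\eps|k-l|}\,2^{ksp}\|g_k\|_p^p\,\|g_k\|_\infty^{r-p}\qquad(l\in\Z)\,.\]
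Then $e$ is bounded in $\ell^q$, and it decays geometrically if $s>n/p$. Let $G_l^-$ and $G_l^+$ be the functions $G$ attached to $g_l^-:=\sum_{k<l}g_k$ and $g_l^+:=g-g_l^-$. For $\rho\ge r$ we have $\|g_k\|_\rho^\rho\le C\|g_k\|_p^p\|g_k\|_\infty^{r-p}$ and $F^\gamma_{\rho,\rho}=B^\gamma_{\rho,\rho}$. Hence
\be\label{Gpm} \|G_l^+\|_r^r\le C\,2^{l(\gamma r-sp)}e_l^p\,,\qquad\|G_l^-\|_{\theta p}^{\theta p}\le C\,2^{l(\gamma\theta p-sp)}e_l^p\,.\ee
Since $\mu(\rho)\le\min(\rho^{r/p},\rho^\theta)$ and $G\le G_j^++G_j^-$, this gives $\|\mu(2^{-j\gamma}G)\|_p\le C2^{-js}e_j$.

Next we prove that
\be\label{count} g_*\one_{\{2^{l-1}<|g'|\le2^l\}}\le C\,2^{-lsp}e_l^p\quad\mbox{a.e.}\ee
By Bernstein's inequality, we can fix $m$ such that $\|(g_{l-m}^-)'\|_\infty\le2^{l-4}$ for all $l$. On almost every line, $g'$ is continuous. From each point where $g=y$ and $|g'|>2^{l-1}$, move to the right until $|g'|=2^{l-2}$. The intervals $J$ so described are disjoint, because $g$ is strictly monotone on each of them, and $|J|\le2^{3-l}\|g\|_\infty$. On $J$, the function $(g_{l-m}^+)'$ varies by at least $2^{l-3}$. Subtract its median and apply Lemma \ref{chain} to the positive and negative parts. We get $2^{l(\gamma r-1)}\le C\int_J(G_{l-m}^+)^r$. Summing over $J$ and integrating in $\bar x$, we bound the left-hand side of (\ref{count}) by $C2^{-l\gamma r}\|G^+_{l-m}\|_r^r$. Now (\ref{Gpm}) gives (\ref{count}).

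By Proposition \ref{cr2}, (\ref{area}) and (\ref{count}),
\[2^{js}\|\beta^{M^2}_{f\circ g}(\cdot,2^{-j})\|_p\le C\,2^{js}\|\beta^M_g(\cdot,2^{-j})\|_p+Ce_j+C\Big(\sum_le_l^p\,a_{j-l-2}^p\Big)^{1/p}.\]
If $q\le p$, the last sequence has $\ell^q$ norm at most $\|e\|_q\|a\|_q$. If $q>p$, Young's inequality bounds this norm by both $\|e\|_q\|a\|_p$ and $\|e\|_p\|a\|_q$; we use the first bound if $s<n/p$ and the second if $s>n/p$. Thus $T_f$ is bounded. If $q<\infty$ and $g$ runs over a compact set, then $e$ has uniformly small tails in the norm just used. Hence so has the right-hand side in $\ell^q$, and continuity follows as in (\ref{concl}).\medskip

\noindent{\em Proof of necessity.} Taking $g=x_1$ on large cubes gives $f\in B^s_{p,q}(\re)_{loc}$. Let $s<n/p$, $q>p$ and $b\in\re$. The first part of Lemma \ref{contr} holds for $E$, with the same proof. Let $\psi(x):=\eta x_1\chi(x)$, and let $K$ be a large even integer. For $l_0<l\le l_0+K$, take $[K^{-p/q}2^{l(n-sp)}]$ translates of $\psi(2^l\cdot)$. If $l_0$ is large, these integers are positive, and all the translates can be placed on disjoint dyadic cubes in $Q$. Their sum $g$ satisfies $\|g\|_E\le c\eta$, by the atomic estimate. So, for a small fixed $\eta$, the norm of $f_{b,1}\circ g$ is bounded independently of $K$.

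Put $d_i:=2^{is}\|\beta^M_{f_{b,1}}(\cdot,\eta2^{-i})\|_{L_p(-\eta/4,\eta/4)}$. Integrating over the cubes where $g$ is affine, we find, for $l_0+K/2<j\le l_0+K$,
\[2^{jsp}\|\beta^M_{f_{b,1}\circ g}(\cdot,2^{-j})\|_p^p\ge c_\eta\,K^{-p/q}\sum_{l_0<l\le j-2}d_{j-l}^p\ge c_\eta\,K^{-p/q}\sum_{i=2}^{K/2}d_i^p\,.\]
Take the $p$-th root, then the $\ell^q$ norm over these $K/2$ values of $j$, and let $K\to\infty$. We obtain $d\in\ell^p$, that is, $f\in B^s_{p,p}$ near $b$.\hfill$\square$

\section*{Conclusion}

Theorem \ref{main} leaves no case open in the scales $W^s_p$ and $H^s_p$. Two questions about the wider scales are not settled here.

1- {\em The spaces excluded by (\ref{stand}).} These are $F^1_{p,q}$, apart from $W^1_p=F^1_{p,2}$ with $p>1$, and $F^2_{1,q}$. For them, Proposition \ref{level} would be needed at the endpoints $\alpha=0$ and $\alpha=1$.

2- {\em Besov spaces with $p\ne q$ outside Theorem \ref{bes}.} This concerns $1\le s\le1+(1/p)$ and the remaining critical cases $s=n/p$. The chain rules still apply for $s>1$, but Theorem \ref{bes} shows that the multiplier condition of Theorem \ref{char} cannot be the general answer.

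\end{document}
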